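# Symplectic right keys by sorting: a short proof of Santos's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santos proved that the right key of a symplectic Kashiwara–Nakashima tableau, computed by jeu de taquin, determines the Demazure atom that contains the tableau. We give a short elementary proof. Raising a tableau to the top of its $i$-string sorts two adjacent coordinates of the weight of its right key, and the theorem follows from this by the subword property of the Bruhat order. We use no theorem about Demazure crystals, no path model or dilatation, and no reduction to type $A$. We also prove that the right key is well defined.

## 1. The theorem and earlier proofs

Let $\lambda\in\mathbb Z^n$ be a partition and $W$ the group of signed permutations. Let $B(\lambda)$ be the crystal of type $C_n$ Kashiwara–Nakashima (KN) tableaux of shape $\lambda$. Its highest weight element $Y_\lambda$ has row $j$ filled with $j$. Operators act on the left.

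For $X\subseteq B(\lambda)$ put
$$\mathfrak D_iX=\{T\in B(\lambda): e_i^kT\in X\text{ for some }k\ge0\}.$$
Let $v=\sigma\lambda$, where $\sigma=s_{i_l}\cdots s_{i_1}$ is a reduced word. The *Demazure crystal* and the *Demazure atom* of $v$ are
$$B_v=\mathfrak D_{i_l}\cdots\mathfrak D_{i_1}\{Y_\lambda\},\qquad \widehat B_v=B_v\setminus\bigcup_{u<v}B_u ,$$
where $<$ is the Bruhat order on $W\lambda$. The *key tableau* $K(v)$ has as its $a$-th column the letters $j$ with $v_j\ge a$ and the letters $\bar j$ with $v_j\le -a$. It has shape $\lambda$ and weight $v$.

Let $T\in B(\lambda)$ and let $h$ be a column height of $\lambda$. Take a KN skew tableau that rectifies to $T$, has the same column heights as $T$ in some order, and has last (rightmost) column of height $h$. Call that column $C_h(T)$. The *right key* $K_+(T)$ is the filling of $\lambda$ in which each column of height $h$ is $rC_h(T)$, the right half of the split form of $C_h(T)$.

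**Theorem** (Santos [14, Theorem 17], [15, Theorem 45]). *The right key $K_+(T)$ is a well-defined key tableau, and for every $v\in W\lambda$,*
$$\widehat B_v=\{T\in B(\lambda):K_+(T)=K(v)\}.$$

### Earlier proofs

The type $A$ theorem is due to Lascoux and Schützenberger [11]. I know of three routes to type $C$.

1. **Santos [14, 15]** follows the key along single crystal edges. Along an edge, the key either stays fixed or is reflected. He controls this alternative with two column lemmas and two corollaries, and then argues by induction on atoms.
2. **Jacon and Lecouvey [7]** treat all symmetrizable Kac–Moody types. They define keys by Kashiwara's dilatation theorem [9]. They quote the theorem of Kashiwara and Littelmann [8, 13] that these keys describe the sets $B_v$, and then compute the keys by combinatorial $R$-matrices. This route is short once those two theorems are granted, but the second is already the abstract form of the theorem above.
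3. **Azenhas and Santos [2]** show that Baker's embedding into type $A_{2n-1}$ commutes with dilatation, which reduces symplectic keys to type $A$ keys. Azenhas, González, Huang and Torres [1] extend this to other virtualizations.

### What is new

The theorem is Santos's, and the contribution here is the proof. Let $E_iT=e_i^kT$ with $k$ maximal such that this is nonzero. For $i<n$, let $\pi_i$ put coordinates $i$ and $i+1$ of a vector in weakly decreasing order. Let $\pi_n$ replace the last coordinate by its absolute value. We prove directly that $\kappa(T)=\operatorname{wt}K_+(T)$ satisfies
$$\kappa(E_iT)=\pi_i\,\kappa(T).$$

This is easy because $E_i$, unlike $e_i$ and $f_i$, commutes with taking a prefix of a word. The identity therefore reduces to a statement about one column. It replaces the case analysis along edges in route 1, and it makes the general theorems behind routes 2 and 3 unnecessary. The independence of $B_v$ from the reduced word and the disjointness of the atoms come out as consequences.

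For the abstractly defined key, this identity is a known consequence of Littelmann's path model [13]. Related recursions are used to compute keys in [5, 6]. Here we establish it first, for the jeu de taquin key, and deduce the theorem from it.

## 2. Definitions and standard facts

This section contains everything we assume. None of it concerns keys or Demazure crystals.

### Columns

The alphabet is $1<\dots<n<\bar n<\dots<\bar1$. The $j$-th coordinate of the weight of a word is the number of letters $j$ minus the number of letters $\bar j$.

A column $C$ is a set of letters, read in increasing order. Its *code* is the word $c_1\cdots c_n$ in which $c_j$ is $+$, $-$, $\bullet$ or $\circ$ according as $C$ contains only $j$, only $\bar j$, both, or neither. Pair the symbols $\circ$ (opening) and $\bullet$ (closing) like brackets. The column is *admissible* if every $\bullet$ is paired. We call an unpaired $\circ$ *free*.

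For admissible $C$, the columns $rC$, $\ell C$ and $\Phi C$ have the following codes.

| symbol in $C$ | $+$ | $-$ | free $\circ$ | paired $\circ$ | $\bullet$ |
|---|---|---|---|---|---|
| in $rC$ | $+$ | $-$ | $\circ$ | $-$ | $+$ |
| in $\ell C$ | $+$ | $-$ | $\circ$ | $+$ | $-$ |
| in $\Phi C$ | $+$ | $-$ | $\circ$ | $\bullet$ | $\circ$ |

These are the usual definitions. Indeed, the usual rule for choosing the letters $t_1>t_2>\cdots$ [14, Definition 2] scans the code from right to left. It selects a $\circ$ whenever it has passed more $\bullet$'s than it has selected $\circ$'s, so it selects exactly the paired $\circ$'s.

A *KN skew tableau* is a filling of a skew diagram by admissible columns that becomes semistandard when each column $C$ is replaced by $\ell C\;rC$. We read its columns downwards, from right to left. Thus **the last column is a prefix of the reading word**.

### Crystal operators

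For $i<n$, regard the letters $i,\overline{i+1}$ of a word as opening brackets and $i+1,\bar i$ as closing brackets. For $i=n$, regard $n$ as opening and $\bar n$ as closing. Match the brackets.

The operator $e_i$ changes the rightmost unmatched closing letter, by $i+1\mapsto i$ or $\bar i\mapsto\overline{i+1}$ (by $\bar n\mapsto n$ if $i=n$). The operator $f_i$ makes the inverse change to the leftmost unmatched opening letter. The result is $0$ if there is no such letter. A word is *highest* if every $e_i$ kills it.

So $E_i$ changes all the unmatched closing letters. Whether a closing letter is matched depends only on the letters before it. Hence:

**(P)** The first $h$ letters of $E_iw$ are obtained by applying $E_i$ to the first $h$ letters of $w$.

Write $x\equiv x'$ if a weight-preserving isomorphism of connected components takes the word $x$ to $x'$. On a concatenation $xz$, the operator $f_i$ acts on $x$ exactly when $x$ has more unmatched opening letters than $z$ has unmatched closing letters. Iterating gives:

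**(T)** If $F$ is a product of operators $f_i$ and $F(xz)\ne0$, then $F(xz)=F'(x)F''(z)$. The subproducts $F'$ and $F''$ depend only on $F$ and the $\equiv$-classes of $x$ and $z$.

### Tableaux and jeu de taquin

We use three standard facts, all of which Santos also uses.

**(F1)** [10, 12] The set $B(\lambda)$ is a connected component, and each of its elements is $F(Y_\lambda)$ for some product $F$ of operators $f_i$. Highest words of equal weight are $\equiv$-equivalent.

**(F2)** [12, Section 6, especially Theorem 6.3.8 and Corollary 6.3.9] The KN skew tableaux of a fixed shape, together with $0$, are stable under all $e_i$ and $f_i$. Rectification by symplectic jeu de taquin preserves weights and commutes with these operators.

**(F3)** When a two-column skew tableau is rectified, the entries of its last column $C$ change only at horizontal steps. Such a step removes a letter $\beta$ and replaces $C$ by the admissible column $C'$ given by
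$$C'=C\setminus\{\beta\}\ \text{ if $\beta$ is barred},\qquad \Phi C'=\Phi C\setminus\{\beta\}\ \text{ if $\beta$ is unbarred}.$$
This is part of the definition of the jeu de taquin [16, 12]; see also [2, Section 2.1].

### Bruhat order

For $i<n$ the reflection $s_i$ exchanges coordinates $i$ and $i+1$, and $s_n$ negates coordinate $n$. With the convention $u_{n+1}=0$, we have $\pi_iu=u$ if $u_i\ge u_{i+1}$, and $\pi_iu=s_iu$ if $u_i\le u_{i+1}$.

The order on $W\lambda$ is the Bruhat order on minimal coset representatives. Passing to these representatives preserves order [4, Proposition 2.5.1], so
$$I(\sigma):=\{u\in W\lambda:u\le\sigma\lambda\}=\{\tau\lambda:\tau\le\sigma\}.$$

**(B1)** If $s_i\sigma>\sigma$, then $I(s_i\sigma)=I(\sigma)\cup s_iI(\sigma)$. This follows from the subword property [4, Theorem 2.2.2].

**(B2)** For $u\in W\lambda$, the vector $\pi_iu$ is the smaller of $u$ and $s_iu$. Indeed, if $u=\tau\lambda$ and $u_i<u_{i+1}$, then $\tau^{-1}$ sends the simple root $\alpha_i$ to a negative root, so $s_i\tau<\tau$.

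## 3. Two lemmas on a single column

Put $\rho(C)=\operatorname{wt}(rC)$, and call its $j$-th coordinate the *value* of $c_j$. The value is $1$ for $+$ and $\bullet$, it is $-1$ for $-$ and a paired $\circ$, and it is $0$ for a free $\circ$.

**Lemma 1.** *For every admissible column $C$, we have $\rho(E_iC)=\pi_i\rho(C)$.*

*Proof.* If $c_n=-$, then $E_n$ changes it to $+$. Otherwise $E_n$ fixes $C$, and $c_n$ has value at least $0$ because a final $\circ$ is free. This settles $i=n$.

Let $i<n$. The relevant letters occur in the order $i,\ i+1,\ \overline{i+1},\ \bar i$, that is, opening, closing, opening, closing. Six subsets of them have an unmatched closing letter:

| letters of $C$ | letters of $E_iC$ | change of $c_ic_{i+1}$ |
|---|---|---|
| $i+1$ | $i$ | ${\circ}{+}\ \to\ {+}{\circ}$ |
| $i,\ i+1,\ \bar i$ | $i,\ i+1,\ \overline{i+1}$ | ${\bullet}{+}\ \to\ {+}{\bullet}$ |
| $i+1,\ \bar i$ | $i,\ \overline{i+1}$ | ${-}{+}\ \to\ {+}{-}$ |
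| $\bar i$ | $\overline{i+1}$ | ${-}{\circ}\ \to\ {\circ}{-}$ |
| $i+1,\ \overline{i+1},\ \bar i$ | $i,\ \overline{i+1},\ \bar i$ | ${-}{\bullet}\ \to\ {\bullet}{-}$ |
| $i+1,\ \overline{i+1}$ | $i,\ \overline{i+1}$ | ${\circ}{\bullet}\ \to\ {+}{-}$ |

In the first five rows a $+$ moves left or a $-$ moves right. The pairing is unaffected, so every symbol keeps its value, and the two values end up sorted. In the last row an adjacent pair disappears. The other pairs are unaffected, and the values $(-1,1)$ become $(1,-1)$.

In every other case $E_iC=C$, and either $c_i\in\{+,\bullet\}$, or $c_{i+1}=-$, or $c_ic_{i+1}={\circ}{\circ}$. The two values are then already sorted. For ${\circ}{\circ}$ this holds because the first $\circ$ can be paired only if the second is. ∎

**Lemma 2.** *If $C'$ is obtained from $C$ as in (F3), then $rC'\subseteq rC$.*

*Proof.* Position $t$ is free in $C$ exactly when the $\circ$'s outnumber the $\bullet$'s in every interval of the code of $C$ that begins at $t$. The code of $\Phi C$ has the same pairs, with $\bullet$ opening and $\circ$ closing. So it is equivalent that the $\circ$'s outnumber the $\bullet$'s in every interval of the code of $\Phi C$ that ends at $t$.

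Deleting a letter destroys a $\bullet$ or creates a $\circ$. So in both cases of (F3), free positions stay free. In other words, $\rho(C')_t\neq0$ implies $\rho(C)_t\ne0$.

The signs also agree. The entries $1$ of $\rho(C)$ mark the unbarred letters of $C$, which are unchanged in the first case. The entries $-1$ mark the barred letters of $\Phi C$, which are unchanged in the second. ∎

## 4. The right key is well defined

Let $y_h$ be the column $12\cdots h$. Every concatenation of such columns is a highest word. As Santos does, we transport information from the highest weight element.

**Lemma 3.** *Let $T=F(Y_\lambda)$, where $F$ is a product of operators $f_i$.*

*(a) Each skew shape with the same column heights as $\lambda$ carries exactly one KN skew tableau that rectifies to $T$. If its last column has height $h$, that column is*
$$C_h(T)=\text{the first $h$ letters of }F(y_hz),\tag{1}$$
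*where $z$ is any highest word of weight $\lambda-\operatorname{wt}(y_h)$. In particular, it depends only on $T$ and $h$.*

*(b) If $h<k$ are column heights of $\lambda$, then $rC_h(T)\subseteq rC_k(T)$.*

*Proof.* (a) Fill each column of the shape with $1,2,3,\dots$ from the top. The tops of the columns rise weakly from left to right, so this is a KN skew tableau $Z$. It is highest of weight $\lambda$. By (F1) and (F2), $Z$ rectifies to $Y_\lambda$, and so $F(Z)$ rectifies to $T$.

Suppose $S$ has this shape and rectifies to $T$. By (F2) we can undo $F$ on $S$, so $S=F(Z')$ with $Z'$ of the same shape and of weight $\lambda$. Since $Z'$ has $|\lambda|$ cells, it has no barred letter. All of its $\lambda_1$ columns must then contain $1$, all $\lambda_2$ columns of height at least two must contain $2$, and so on. Thus $Z'=Z$.

Formula (1) follows from (T), because all choices of $z$ are equivalent by (F1).

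(b) Let $z$ be the concatenation of the columns of $Y_\lambda$, with one $y_h$ and one $y_k$ omitted. Since $y_ky_h\equiv y_hy_k$, property (T) gives
$$F(y_ky_hz)=F'(y_ky_h)\,F''(z),\qquad F(y_hy_kz)=F'(y_hy_k)\,F''(z)$$
with the same $F'$.

View $y_ky_h$ as a two-column skew tableau with the bottoms of its columns aligned. It rectifies to the tableau $y_hy_k$, so $F'(y_ky_h)$ rectifies to $F'(y_hy_k)$. By (1), their last columns are $C_k(T)$ and $C_h(T)$. Now apply Lemma 2 at each horizontal step. ∎

The columns of $K_+(T)$ are therefore nested, and none contains both $j$ and $\bar j$. Each letter occupies an initial run of columns. Hence $K_+(T)=K(\kappa(T))$, where
$$\kappa(T)=\operatorname{wt}K_+(T)=\sum_{a}\rho\bigl(C_{h_a}(T)\bigr)\in W\lambda\tag{2}$$
and $h_1,h_2,\dots$ are the column heights of $\lambda$, with multiplicity.

## 5. Proof of the theorem

**Proposition 4.** *For every $T\in B(\lambda)$:*

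*(a) $\kappa(E_iT)=\pi_i\kappa(T)$ for all $i$;*

*(b) $\kappa(T)=\lambda$ if and only if $T=Y_\lambda$.*

*Proof.* (a) If $S$ rectifies to $T$, then $E_iS$ rectifies to $E_iT$ by (F2). So (P) gives $C_h(E_iT)=E_iC_h(T)$. By Lemma 1, passing from $T$ to $E_iT$ applies $\pi_i$ to each summand of (2).

Put $v=\kappa(T)$. Each summand $u$ is the weight of a column of $K(v)$. By the definition of $K(v)$, if $v_i\ge v_{i+1}$ then $u_i\ge u_{i+1}$, and if $v_i\le v_{i+1}$ then $u_i\le u_{i+1}$. So $\pi_i$ acts on $v$ and on all the summands by the same linear map, either the identity or $s_i$. This proves (a).

(b) Formula (1) gives $\kappa(Y_\lambda)=\lambda$. Now let $T=F(Y_\lambda)$ with $F$ nonempty, and let $f_h$ be the first operator applied. Then $h$ is a column height of $\lambda$, because a column $y_k$ with $k\neq h$ has no unmatched letter for $f_h$.

In the word $y_hz$ of (1), $f_h$ changes the last letter of $y_h$, since $z$ has no unmatched closing letter. The operators $f_i$ only increase letters, so $C_h(T)\neq y_h$. A column $rC$ either equals $C$ or contains a barred letter, so $rC_h(T)\ne y_h$ as well. Hence $K_+(T)\ne K(\lambda)$. ∎

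**Proof of the Theorem.** We show by induction on $l$ that, for every reduced word $\sigma=s_{i_l}\cdots s_{i_1}$,
$$\mathfrak D_{i_l}\cdots\mathfrak D_{i_1}\{Y_\lambda\}=\{T:\kappa(T)\in I(\sigma)\}.\tag{3}$$
The case $l=0$ is Proposition 4(b).

Assume (3), call this set $X$, and let $s_i\sigma>\sigma$. By Proposition 4(a) and (B2), we have $E_iX\subseteq X$. So some $e_i^kT$ lies in $X$ if and only if $E_iT$ does. Therefore
$$
\begin{aligned}
T\in\mathfrak D_iX&\iff E_iT\in X\\
&\iff \pi_i\kappa(T)\in I(\sigma)&&\text{by Proposition 4(a)}\\
&\iff \kappa(T)\in I(\sigma)\cup s_iI(\sigma)&&\text{by (B2)}\\
&\iff \kappa(T)\in I(s_i\sigma)&&\text{by (B1)}.
\end{aligned}
$$
This proves (3).

Thus $B_v=\{T:\kappa(T)\le v\}$, whichever $\sigma$ and reduced word are chosen. Removing the sets $B_u$ with $u<v$ leaves
$$\widehat B_v=\{T:\kappa(T)=v\}=\{T:K_+(T)=K(v)\}.\qquad∎$$

**Example.** Let $n=3$, and let $T$ have columns $\{1,3,\bar3\}$, $\{3,\bar3\}$, $\{\bar1\}$ from left to right, as in [14, Example 12]. Then $C_3(T)=\{3,\bar3,\bar1\}$, $C_2(T)=\{3,\bar1\}$ and $C_1(T)=\{\bar1\}$. Their codes are ${-}{\circ}{\bullet}$, ${-}{\circ}{+}$ and ${-}{\circ}{\circ}$, so
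$$\kappa(T)=(-1,-1,1)+(-1,0,1)+(-1,0,0)=(-3,-1,2).$$
The operator $E_2$ turns these codes into ${-}{+}{-}$, ${-}{+}{\circ}$ and ${-}{\circ}{\circ}$. Hence $\kappa(E_2T)=(-3,2,-1)=\pi_2\kappa(T)$.

## References

General background on crystals can be found in [3].

1. O. Azenhas, N. González, D. Huang and J. Torres, *Keys and evacuation via virtualization*, arXiv:2409.12666.
2. O. Azenhas and J. M. Santos, *Cocrystals of symplectic Kashiwara–Nakashima tableaux, symplectic Willis like direct way, virtual keys and applications*, arXiv:2111.11160.
3. D. Bump and A. Schilling, *Crystal Bases: Representations and Combinatorics*, World Scientific, 2017.
4. A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.
5. B. Brubaker, V. Buciumas, D. Bump and H. P. A. Gustafsson, *Colored five-vertex models and Demazure atoms*, J. Combin. Theory Ser. A 178 (2021), 105354.
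6. P. Hersh and C. Lenart, *From the weak Bruhat order to crystal posets*, Math. Z. 286 (2017); arXiv:1510.05636.
7. N. Jacon and C. Lecouvey, *Keys and Demazure crystals for Kac–Moody algebras*, J. Comb. Algebra 4 (2020), 325–358.
8. M. Kashiwara, *The crystal base and Littelmann's refined Demazure character formula*, Duke Math. J. 71 (1993), 839–858.
9. M. Kashiwara, *Similarity of crystal bases*, Contemp. Math. 194 (1996), 177–186.
10. M. Kashiwara and T. Nakashima, *Crystal graphs for representations of the $q$-analogue of classical Lie algebras*, J. Algebra 165 (1994), 295–345.
11. A. Lascoux and M.-P. Schützenberger, *Keys & standard bases*, in Invariant Theory and Tableaux, IMA Vol. Math. Appl. 19, Springer, 1990, 125–144.
12. C. Lecouvey, *Schensted-type correspondence, plactic monoid, and jeu de taquin for type $C_n$*, J. Algebra 247 (2002), 295–331.
13. P. Littelmann, *A Littlewood–Richardson rule for symmetrizable Kac–Moody algebras*, Invent. Math. 116 (1994), 329–346.
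14. J. M. Santos, *Symplectic keys and Demazure atoms in type $C$* (extended abstract), Sém. Lothar. Combin. 84B (2020), Article 49; arXiv:2004.02978.
15. J. M. Santos, *Symplectic keys and Demazure atoms in type $C$*, Electron. J. Combin. 28(2) (2021), P2.29; arXiv:1910.14115.
16. J. T. Sheats, *A symplectic jeu de taquin bijection between the tableaux of King and of De Concini*, Trans. Amer. Math. Soc. 351 (1999), 3569–3607.
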